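\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ab}{\overline{A}_n}
\newcommand{\ab}{\overline{a}}
\newcommand{\T}{\mathcal T}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\one}{\mathbf 1}

\title[A short proof of the CLTs for inhomogeneous random graphs]{A short proof of the central limit theorems for linear spectral statistics of inhomogeneous random graphs}
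\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xiangyi Zhu and Yizhe Zhu gave central limit theorems (CLTs) for the traces of powers of the centered and the non-centered adjacency matrix of an inhomogeneous random graph, at edge densities $p$ ranging from $c/n$ to a constant. We derive all of these CLTs, under the same graphon hypotheses, from two short lemmas. The first estimates the joint cumulants of centered traces at every density at once. The second implies that a non-centered trace fluctuates like the centered trace plus a linear function of the edges. The phase transitions then come from comparing the sizes of these two terms. Two of the original covariance formulas need correction: cross terms are missing when $np\sim cn^{1/m}$, and multiplicities are missing when $np\to c$. We prove the corrected formulas and show that the printed ones fail.
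\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inhomogeneous random matrices and graph limits}
Join the vertices $i\neq j$ of $\{1,\dots,n\}$ independently with probability $ps_{ij}$, where $(s_{ij})$ is a bounded deterministic profile. Let $A_n$ be the adjacency matrix and $\Ab=A_n-\E A_n$. The latter is a sparse relative of the Wigner-type matrices of \cite{AEK}. Its spectral moments are sums over closed walks, and the profile enters them through homomorphism densities. Graph limit theory \cite{Lov} is therefore a convenient language for the model. It is used to describe limiting spectral distributions in \cite{Zhu,AHM}, and fluctuations around them in \cite{ZZ}.

\subsection{Global eigenvalue fluctuations}
The linear spectral statistic of a symmetric matrix $M$ with test function $x^k$ is $\tr M^k$. Gaussian fluctuations of such traces are classical for Wigner matrices \cite{SS}, and are known for continuous and block variance profiles \cite{AZ,WY}. For the Erd\H{o}s--R\'enyi graph $G(n,p)$, CLTs are proved in \cite{ST10,BGM} for bounded expected degree and in \cite{ST12} for growing degree. Banerjee and Ma \cite{BM} relate centered traces to signed cycles. Without centering, Khorunzhiy \cite{Kh} studies the cumulants of $\tr A_n^k$ for $G(n,p)$, and Diaconu \cite{Dia} proves a CLT for large even $k$. The related problem of subgraph counts in sparse graphon models is treated in \cite{CCCB}.

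Zhu and Zhu \cite{ZZ} consider both $\Ab$ and $A_n$, for general profiles and for all densities from $c/n$ to a constant. They find that the two matrices obey the same CLT when $np=n^{o(1)}$, and that the CLT for $A_n$ changes at each scale $np\asymp n^{1/m}$. Their proof goes through the regimes and the two matrices in turn. In each case it identifies the dominant unions of two walks and then appeals to Wick's formula. We know of no other proof of their theorems.

\subsection{Contribution of this paper}
We prove all the CLTs of \cite{ZZ} by one argument, which uses nothing from that paper. Apart from basic properties of cumulants, it is self-contained. Table~\ref{tab} matches our statements with the original ones.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|l|l|}
\hline
Matrix & Sparsity & This paper & Theorem in \cite{ZZ} & Covariance\\
\hline
$\Ab$ & $p$ constant & Theorem~\ref{thm:c-dense} & 3.8 & unchanged\\
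$\Ab$ & $p\to0$, $np\to\infty$ & Theorem~\ref{thm:c-sparse} & 3.9 & unchanged\\
$\Ab$ & $np\to c$ & Theorem~\ref{thm:c-bdd} & 3.11 & multiplicities added\\
\hline
$A_n$ & $p$ constant & Theorem~\ref{thm:dense} & 3.16 & unchanged\\
$A_n$ & $p\to0$, $np\gg n^{1/m}$ & Theorem~\ref{thm:sparse}(1) & 3.17(1), (3) & unchanged\\
$A_n$ & $np\sim cn^{1/m}$ & Theorem~\ref{thm:sparse}(2) & 3.17(2), (4) & cross terms added\\
$A_n$ & $np\to\infty$, $np=n^{o(1)}$ & Theorem~\ref{thm:sparse}(3) & 3.17(5) & unchanged\\
$A_n$ & $np\to c$ & Theorem~\ref{thm:bdd} & 3.19 & multiplicities added\\
\hline
\end{tabular}
\vspace{0.1in}
\caption{The results and their counterparts in the arXiv version of \cite{ZZ}. The scalings and graphon hypotheses are the same in every row.}\label{tab}
\end{table}

\subsubsection{One count for all densities}
Lemma~\ref{lem:count} shows that a joint cumulant of centered traces has only two kinds of leading terms: walks on a tree, and two walks around a common cycle. The proof is the same for every $p$ and every order of cumulant. It yields both the covariances and the Gaussianity.

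Expanding cumulants over connected families of walks is the method of \cite{Kh}. The distinction between trees and common cycles is familiar from \cite{AZ}, and glued trees describe the bounded degree covariance in \cite{BGM}. What we need from these ideas is a version with an error term uniform in $p$.

\subsubsection{The centering effect}
We do not classify the walks of the non-centered matrix at all. Instead we expand $(\Ab+\E A_n)^k$ and bound the variance of every mixed product by counting connected components (Lemma~\ref{lem:mixed}). For $k\ge3$ and $np\to\infty$ this gives
\[
\tr A_n^k=\text{constant}+\tr \Ab^{\,k}+k\tr\big((\E A_n)^{k-1}\Ab\big)+\text{negligible error}.
\]
The third term is a sum of independent variables, and each phase transition occurs where it has the same size as the second. This reduction is the main simplification. Splitting off the mean is an old device for outlier eigenvalues \cite{FK,CCH}, and Diaconu \cite{Dia} applies it to traces for $G(n,p)$.

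\subsubsection{Two corrections}
At $np\sim cn^{1/m}$ and $k=2m$, the two random terms above are correlated. The formulas in \cite[Theorem 3.17(2), (4)]{ZZ} omit part of this correlation, and already for $G(n,p)$ they are not positive semidefinite. At $np\to c$, the formula in \cite{ZZ} counts each rooted planar tree once, although it may be spanned by several walks. These statements cannot be proved as printed, so we prove them with the correct covariances.

\subsection*{Organization of the paper}
Section~\ref{sec:graphon} fixes the graphon notation, and Section~\ref{sec:main} states the theorems. They are proved for $\Ab$ in Section~\ref{sec:centered} and for $A_n$ in Section~\ref{sec:adj}. Appendix~\ref{app:graphon} proves a standard continuity lemma. Appendix~\ref{app:examples} gives the examples that force the two corrections.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $d=np$, and $f_n\ll g_n$ means $f_n/g_n\to0$. The norm $\|\cdot\|_2$ is the $L^2$ norm of a random variable. Implied constants do not depend on $n$.

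\section{Graphon theory}\label{sec:graphon}

A \emph{graphon} is a symmetric integrable function $W$ on $[0,1]^2$. A symmetric $n\times n$ matrix defines the graphon that equals its $(i,j)$ entry on the $(i,j)$ square of the uniform $n\times n$ grid.

\begin{definition}[Distances and densities]
Let $\|W\|_\Box=\sup_{I,J}|\int_{I\times J}W|$, the supremum being over measurable $I,J\subseteq[0,1]$. Set
\[
\delta_\Box(U,W)=\inf_\sigma\|U^\sigma-W\|_\Box,\qquad \delta_1(U,W)=\inf_\sigma\|U^\sigma-W\|_1,
\]
where $U^\sigma(x,y)=U(\sigma x,\sigma y)$ and $\sigma$ ranges over the measure-preserving bijections of $[0,1]$. For a loopless multigraph $F$, the \emph{homomorphism density} is
\[
t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ab\in E(F)}W(x_a,x_b)\,dx .
\]
\end{definition}

We need only the following standard lemma; see \cite{Lov,Jan}, or Appendix~\ref{app:graphon}.

\begin{lemma}\label{lem:graphon}
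If $U,W$ take values in $[0,C]$ and $F$ is a loopless multigraph with $e\ge1$ edges, then
\[
|t(F,U)-t(F,W)|\le eC^{e-1}\delta_1(U,W).
\]
If $F$ is simple, the same bound holds with $\delta_\Box$. Moreover, a $\delta_\Box$-limit of graphons with values in $[0,C]$ has values in $[0,C]$ almost everywhere.
\end{lemma}

\section{Main results}\label{sec:main}

The following model is in force throughout.

\begin{assumption}[The model]\label{as:model}
The matrix $A_n=(a_{ij})$ is symmetric with zero diagonal, and the variables $a_{ij}\sim\mathrm{Ber}(ps_{ij})$, $i<j$, are independent. Here $p=p_n\in(0,1)$, and $S_n=(s_{ij})$ is a deterministic symmetric matrix with $0\le s_{ij}\le C$ and $ps_{ij}\le1$, for a fixed constant $C$.
\end{assumption}

Let $W_n$ be the graphon of $S_n$. Each theorem uses one of three hypotheses. By Lemma~\ref{lem:graphon}, each hypothesis implies the next.

\begin{assumption}\label{as:1}
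There is a graphon $W$ with $\delta_1(W_n,W)\to0$.
\end{assumption}
\begin{assumption}\label{as:box}
There is a graphon $W$ with $\delta_\Box(W_n,W)\to0$.
\end{assumption}
\begin{assumption}\label{as:tree}
The limit $\beta_T=\lim_n t(T,W_n)$ exists for every finite tree $T$.
\end{assumption}

Convergence of processes means convergence of their finite-dimensional distributions. Gaussian limits may be degenerate.

\subsection{Centered adjacency matrices}
For $k\ge2$, put
\[
X_{n,k}=\sqrt p\,d^{-k/2}\big(\tr\Ab^{\,k}-\E\tr\Ab^{\,k}\big).
\]

\begin{definition}[Walks and shapes]
A \emph{$k$-walk} is a sequence $w=(i_1,\dots,i_k)\in[n]^k$ with $i_a\ne i_{a+1}$ for all $a$, where $i_{k+1}=i_1$. Its $a$-th step traverses the edge $\{i_a,i_{a+1}\}$. Two tuples of walks have the same \emph{shape} if a permutation of $[n]$ maps one to the other. The edges traversed by a tuple form a simple graph, and we use the same letter for a shape and for its graph.
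\end{definition}

For given lengths there are finitely many shapes, and they do not depend on $n$ once $n$ is large. The sums below run over shapes, so one graph may be counted several times.

\begin{definition}[Trees and common cycles]
Consider the shapes of pairs consisting of a $k$-walk and an $h$-walk with at least one common edge.
\begin{itemize}
\item $\T^{k,h}$ is the set of those whose graph is a tree.
\item $\T_1^{k,h}\subseteq\T^{k,h}$ consists of those in which each walk traverses each of its edges exactly twice, and exactly one edge is common. For $T\in\T_1^{k,h}$, doubling the common edge gives a multigraph $T^{(2)}$.
\item $\TC^{k,h}$ is the set of those whose graph has exactly one cycle, such that both walks traverse each edge of the cycle once, and every other edge is traversed twice by one walk and never by the other.
\end{itemize}
\end{definition}

A walk that traverses each edge of a tree twice is the contour walk of a rooted planar tree. An element of $\T_1^{k,h}$ thus amounts to two rooted planar trees with $k/2$ and $h/2$ edges, an edge of each, and one of the two ways to identify these edges. So $\T_1^{k,h}$ and $\TC^{k,h}$ are the classes so named in \cite{ZZ}, and the multigraphs $T^{(2)}$ form the class $\T_2^{k,h}$ there. Note that $\T^{k,h}$ is empty unless $k$ and $h$ are even, and $\TC^{k,h}$ is empty unless $k,h\ge3$ have the same parity.

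\begin{theorem}[Centered matrix, constant density]\label{thm:c-dense}
Let $p$ be constant, let Assumption~\ref{as:1} hold, and put $W'=W(1-pW)$. Then $\{X_{n,k}\}_{k\ge2}$ converges to a centered Gaussian process with covariance
\[
\sum_{T\in\T_1^{k,h}}\big(t(T,W')-4p\,t(T^{(2)},W')\big)+p\sum_{G\in\TC^{k,h}}t(G,W').
\]
\end{theorem}

\begin{theorem}[Centered matrix, growing degree]\label{thm:c-sparse}
Let $p\to0$ and $np\to\infty$, and let Assumption~\ref{as:tree} hold. Then $\{X_{n,k}\}_{k\ge2}$ converges to a centered Gaussian process with covariance
\begin{equation}\label{eq:cov-sparse}
\sum_{T\in\T_1^{k,h}}\beta_T .
\end{equation}
\end{theorem}

\begin{theorem}[Centered matrix, bounded degree]\label{thm:c-bdd}
Let $np\to c\in(0,\infty)$, and let Assumption~\ref{as:tree} hold. Then $\{X_{n,k}\}_{k\ge2}$ converges to a centered Gaussian process with covariance
\begin{equation}\label{eq:cov-bdd}
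\sum_{T\in\T^{k,h}}c^{\,|V(T)|-(k+h)/2}\beta_T .
\end{equation}
\end{theorem}

\begin{remark}[Glued trees]
A walk on a tree determines a rooted planar tree, with children ordered by first visit. Let $N_k(T_1)$ be the number of shapes of $k$-walks that give $T_1$. Then \eqref{eq:cov-bdd} is the sum over gluings of two rooted planar trees $T_1,T_2$ in \cite[Theorem 3.11]{ZZ}, with the additional weight $N_k(T_1)N_h(T_2)$.

If $\int_0^1W_n(x,y)\,dy\to1$ for every $x$, then integrating out one leaf at a time and using dominated convergence gives $\beta_T=1$ for all $T$. This yields \cite[Corollary 3.12]{ZZ}, with the same weights.
\end{remark}

\subsection{Adjacency matrices}
The two scalings for $A_n$ are
\[
L_{n,k}=np^{\frac12+\one\{k=2\}}d^{-k}\big(\tr A_n^k-\E\tr A_n^k\big),\qquad
\widetilde L_{n,k}=\sqrt p\,d^{-k/2}\big(\tr A_n^k-\E\tr A_n^k\big).
\]

\begin{definition}[Cycles glued along an edge]
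Let $K_2$ be an edge and $C_2$ a double edge. For $k,h\ge3$, let $C_h$ be the $h$-cycle, and let $C_{2,h}$ be $C_h$ with one edge doubled. Let $F_1^{k,h}$ be a $k$-cycle and an $h$-cycle glued along one edge, and let $F_2^{k,h}$ be $F_1^{k,h}$ with that edge doubled. Define $\Sigma_p$, symmetric in $k$ and $h$, by
\[
\Sigma_p(k,h;W)=\begin{cases}
2\big(t(K_2,W)-p\,t(C_2,W)\big)&k=h=2,\\
2h\big(t(C_h,W)-p\,t(C_{2,h},W)\big)&k=2,\ h\ge3,\\
2kh\big(t(F_1^{k,h},W)-p\,t(F_2^{k,h},W)\big)&k,h\ge3.
\end{cases}
\]
\end{definition}

\begin{theorem}[Non-centered matrix, constant density]\label{thm:dense}
Let $p$ be constant, and let Assumption~\ref{as:1} hold. Then $\{L_{n,k}\}_{k\ge2}$ converges to a centered Gaussian process with covariance $\Sigma_p(k,h;W)$.
\end{theorem}

\begin{definition}[A tree glued to a cycle]
Let $\mathcal R_m$ be the set of rooted planar trees with $m$ edges. For an edge $g$ of a tree $T$ and $h\ge3$, let $T\cup_gC_h$ be obtained by joining the ends of $g$ with a new path of length $h-1$. Put
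\[
\Gamma_m(2)=2m\sum_{T\in\mathcal R_m}t(T,W),\qquad
\Gamma_m(h)=2h\sum_{T\in\mathcal R_m}\sum_{g\in E(T)}t(T\cup_gC_h,W)\quad(h\ge3).
\]
\end{definition}

\begin{theorem}[Non-centered matrix, growing degree]\label{thm:sparse}
Let $p\to0$ and $np\to\infty$. For an integer $m\ge2$, let $\mathcal K_m=\{2\}\cup\{k:k\ge2m-1\}$.
\begin{enumerate}
\item If $np\gg n^{1/m}$ and Assumption~\ref{as:box} holds, then $\{L_{n,k}\}_{k\in\mathcal K_m}$ converges to a centered Gaussian process with covariance $\Sigma_0(k,h;W)$.
\item If $np/n^{1/m}\to c\in(0,\infty)$ and Assumption~\ref{as:box} holds, then $\{L_{n,k}\}_{k\in\mathcal K_m}$ converges to a centered Gaussian process with covariance
\begin{equation}\label{eq:cov-crit}
\begin{split}
\Sigma_0(k,h;W)&+c^{-m}\big(\one\{k=2m\}\Gamma_m(h)+\one\{h=2m\}\Gamma_m(k)\big)\\
&+c^{-2m}\,\one\{k=h=2m\}\sum_{T\in\T_1^{2m,2m}}t(T,W)+6c^{-2}\,\one\{k=h=3\}\,t(C_3,W).
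\end{split}
\end{equation}
\item If $np=n^{o(1)}$ and Assumption~\ref{as:tree} holds, then $\{\widetilde L_{n,k}\}_{k\ge2}$ converges to a centered Gaussian process with covariance \eqref{eq:cov-sparse}.
\end{enumerate}
\end{theorem}

The last term of \eqref{eq:cov-crit} occurs only for $m=2$, since otherwise $3\notin\mathcal K_m$. The terms containing $\Gamma_m(j)$ with $j\ge3$ are the ones missing from \cite{ZZ}.

\begin{theorem}[Non-centered matrix, bounded degree]\label{thm:bdd}
Let $np\to c\in(0,\infty)$, and let Assumption~\ref{as:tree} hold. Then $\{\widetilde L_{n,k}\}_{k\ge2}$ converges to a centered Gaussian process with covariance \eqref{eq:cov-bdd}.
\end{theorem}

\section{Proof for the centered adjacency matrices}\label{sec:centered}

In every regime $d$ is bounded away from zero, so $1/n=O(p)$, and $d^a=O(d^b)$ whenever $a\le b$. We may assume $s_{ii}=0$. Indeed, this leaves $A_n$ unchanged and moves $W_n$ by at most $C/n$ in $L^1$, which preserves all hypotheses by Lemma~\ref{lem:graphon}.

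For an edge $f=\{i,j\}$, write $q_f=ps_{ij}$, $\ab_f=a_{ij}-q_f$ and $\sigma_f^2=q_f(1-q_f)$. From $\E\ab_f^{\,\ell}=q_f(1-q_f)^\ell+(1-q_f)(-q_f)^\ell$ and $|\ab_f|\le1$ we get
\begin{equation}\label{eq:moments}
\E\ab_f=0,\qquad |\E\ab_f^{\,\ell}|\le q_f,\qquad \E\ab_f^{\,\ell}=q_f+O(p^2)\qquad(\ell\ge2).
\end{equation}

\subsection{Cumulants of sums over walks}
The joint cumulant of $\xi_1,\dots,\xi_r$ is
\begin{equation}\label{eq:cumulant}
\kappa(\xi_1,\dots,\xi_r)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}\E\prod_{a\in P}\xi_a ,
\end{equation}
where $\pi$ runs over the partitions of $[r]$. We use the following standard facts \cite[Section 6.1]{JLR}. The cumulant is multilinear, equals the covariance for $r=2$, and for $r\ge2$ is unchanged by adding constants. It vanishes if the variables split into two nonempty independent groups. Finally, centered random vectors converge in law to a centered Gaussian vector if their covariances converge and their joint cumulants of every order $r\ge3$ tend to zero.

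\begin{definition}[Walk sums]
A \emph{walk sum of length $k$} is a random variable $Q=d^{-k/2}\sum_w\xi_w$, summed over all $k$-walks, of one of two types:
\begin{itemize}
\item $\xi_w=\ab_{i_1i_2}\cdots\ab_{i_ki_1}$, so that $Q=d^{-k/2}\tr\Ab^{\,k}$;
\item $k=2$ and $\xi_{(i,j)}=y_{ij}\ab_{ij}$, where the $y_{ij}$ are deterministic and uniformly bounded.
\end{itemize}
\end{definition}

The second type is needed only in Section~\ref{sec:adj}. Take walk sums $Q_1,\dots,Q_r$ of lengths $k_1,\dots,k_r$, where $r\ge2$, and let $K=\sum_ak_a$. By multilinearity, $\kappa(Q_1,\dots,Q_r)$ is the sum over shapes $G$ of
\[
\kappa_G=d^{-K/2}\sum_{(w_1,\dots,w_r)\text{ of shape }G}\kappa(\xi_{w_1},\dots,\xi_{w_r}),
\]
where $\xi_{w_a}$ denotes the summand of $Q_a$.

\begin{lemma}\label{lem:count}
Let $G$ be a shape with $v$ vertices and $e$ edges. Then $\kappa_G=O(d^{-1/2})$, except possibly in the following two cases.
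\begin{itemize}
\item[(T)] $G$ is a tree, all $k_a$ are even, $e\le K/2-r+1$, and $\kappa_G=O(nd^{\,e-K/2})$. If $r=2$, then $G\in\T^{k_1,k_2}$, and $e=K/2-1$ exactly when $G\in\T_1^{k_1,k_2}$.
\item[(C)] $r=2$, $G\in\TC^{k_1,k_2}$, and $\kappa_G=O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\kappa_G\ne0$. By independence, the walks cannot be split into two nonempty groups with no common edge. We can therefore order them so that each walk after the first shares an edge with an earlier one. In particular, $G$ is connected and $v\le e+1$.

Up to a bounded factor, each term of \eqref{eq:cumulant} is a product of moments of the $\ab_f$, with at least one moment for each edge $f$ of $G$. By \eqref{eq:moments}, the term is $O(p^e)$, and it vanishes if some edge is traversed only once in total. Hence $e\le K/2$. There are at most $n^v$ tuples of shape $G$, so
\[
\kappa_G=O(d^{-K/2}n^vp^e)=O(n^{v-e}d^{\,e-K/2}).
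\]
This is $O(1/n)$ if $v<e$, and $O(d^{-1/2})$ if $v=e<K/2$. As $d\le n$, both bounds are $O(d^{-1/2})$.

Two cases remain. For both, observe that the edges traversed an odd number of times by one closed walk form a graph with all degrees even. Inside a tree this graph has no edges. Inside a unicyclic graph it has no edges or is the cycle.

\smallskip
\emph{Case $v=e+1$.} Here $G$ is a tree. So $w_a$ traverses each of its edges an even number of times, $k_a$ is even, and $w_a$ has at most $k_a/2$ edges. Each walk after the first repeats an earlier edge, so $e\le K/2-(r-1)$. For $r=2$, equality means that each $w_a$ has $k_a/2$ edges and exactly one edge is common. This is (T).

\smallskip
\emph{Case $v=e=K/2$.} Here $G$ is unicyclic, and every edge is traversed exactly twice in total. Each walk shares an edge with another walk, and so traverses that edge exactly once. By the observation, each walk traverses every edge of the cycle an odd number of times, and all other edges an even number of times. Since the total on each edge is two, $r=2$ and $G\in\TC^{k_1,k_2}$. This is (C).
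\end{proof}

\begin{cor}\label{cor:gauss}
Consider finitely many variables of the form $\sqrt p\,(Q-\E Q)$, with $Q$ a walk sum. If $d\to\infty$, allow also variables $Q-\E Q$, with $Q$ of odd length. If the covariances of these variables converge, then they converge jointly to a centered Gaussian vector.
\end{cor}

\begin{proof}
In a cumulant of order $r\ge3$, case (C) does not occur. In case (T) all lengths are even, so all $r$ variables carry the factor $\sqrt p$, and the contribution is
\[
O(p^{r/2}nd^{1-r})=O\big((nd)^{1-r/2}\big)=o(1).
\]
Any other shape contributes $O(\sqrt p\,d^{-1/2})=O(n^{-1/2})$ if some variable carries the factor $\sqrt p$. If none does, then $d\to\infty$ and the contribution is $O(d^{-1/2})=o(1)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:c-dense}, \ref{thm:c-sparse} and~\ref{thm:c-bdd}}\label{sec:pf-centered}
By Corollary~\ref{cor:gauss}, only the limiting covariance has to be found. Lemma~\ref{lem:count} gives
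\begin{equation}\label{eq:cov}
\Cov(X_{n,k},X_{n,h})=\sum_{T\in\T^{k,h}}p\kappa_T+\sum_{G\in\TC^{k,h}}p\kappa_G+O(n^{-1/2}).
\end{equation}

\textbf{Step 1: Evaluating each shape.}
The pairs $(w,w')$ of a given shape correspond to the injective labelings of its $v$ vertices by $[n]$. Allowing all labelings adds $O(n^{v-1})$ terms and turns the sum into a homomorphism density. Write $W_n'=W_n(1-pW_n)$, the graphon of the matrix $(\sigma_f^2/p)$.

For $G\in\TC^{k,h}$, we have $\E\xi_w=0$ and $\Cov(\xi_w,\xi_{w'})=\prod_f\sigma_f^2$. As $v=e=(k+h)/2$,
\begin{equation}\label{eq:cycle}
\kappa_G=t(G,W_n')+O(1/n).
\end{equation}

For $T\in\T_1^{k,h}$ with common edge $g$, the identity $\ab_g^{\,2}=(1-2q_g)\ab_g+\sigma_g^2$ gives
\[
\Cov(\xi_w,\xi_{w'})=\Var(\ab_g^{\,2})\prod_{f\ne g}\sigma_f^2=(1-4\sigma_g^2)\prod_f\sigma_f^2 .
\]
As $v=e+1=(k+h)/2$,
\begin{equation}\label{eq:maxtree}
p\kappa_T=t(T,W_n')-4p\,t(T^{(2)},W_n')+O(1/n).
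\end{equation}

For any $T\in\T^{k,h}$, \eqref{eq:moments} gives $\E\xi_w\xi_{w'}=\prod_fq_f+O(p^{e+1})$. Also $\E\xi_w\,\E\xi_{w'}=O(p^{e+1})$, because a common edge is counted twice. Hence
\begin{equation}\label{eq:tree}
p\kappa_T=d^{\,v-(k+h)/2}\big(t(T,W_n)+O(p)\big).
\end{equation}

\textbf{Step 2: Passing to the limit.}
If $p\to0$, the second sum in \eqref{eq:cov} tends to zero. Then \eqref{eq:tree} gives \eqref{eq:cov-bdd} when $d\to c$. When $d\to\infty$, only the trees with $v=(k+h)/2$ survive. These form $\T_1^{k,h}$, and we get \eqref{eq:cov-sparse}.

If $p$ is constant, then $d\to\infty$ and the same trees survive. Now use \eqref{eq:cycle} and \eqref{eq:maxtree}. Expanding $W_n'=W_n-pW_n^2$ on each edge writes any $t(F,W_n')$ as a fixed linear combination of multigraph densities of $W_n$. So $t(F,W_n')\to t(F,W')$ by Lemma~\ref{lem:graphon}, which proves Theorem~\ref{thm:c-dense}. \qed

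\section{Proof for the adjacency matrix}\label{sec:adj}

\subsection{Reduction to the centered matrix}
Let $B=\E A_n=pS_n$. Then $\tr A_n^k$ is the sum of $\tr(M_1\cdots M_k)$ over all choices $M_a\in\{\Ab,B\}$.

\begin{lemma}\label{lem:mixed}
If exactly $j$ of the $M_a$ equal $\Ab$, where $1\le j<k$, then
\[
\Var\big(\tr(M_1\cdots M_k)\big)=O(d^{\,2k-j}/n).
\]
\end{lemma}

\begin{proof}
Put $b=k-j\ge1$, and expand the variance over pairs of $k$-walks. Call the $a$-th step of a walk \emph{random} if $M_a=\Ab$. Fix a shape. Let $H$ be the graph on all its $v$ vertices whose edges are those traversed by random steps, and let $e$ be the number of these edges.

By \eqref{eq:moments}, each pair of this shape contributes $O(p^{e+2b})$. It contributes zero unless every edge of $H$ is traversed by at least two random steps and some edge is traversed by random steps of both walks. So assume both conditions. The first gives $e\le j$.

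Deleting the $b$ non-random steps cuts each closed walk into $b$ pieces, each connected in $H$; a piece may be a single vertex. By the second condition, two of these $2b$ pieces meet. Thus $H$ has at most $2b-1$ components, and $v\le e+2b-1$. The shape therefore contributes
\[
O(n^vp^{e+2b})=O(d^{\,e+2b}/n)=O(d^{\,j+2b}/n),
\]
and $j+2b=2k-j$.
\end{proof}

Define the bounded symmetric weights $y^{(2)}_{ij}=1$ and $y^{(k)}_{ij}=kn^{2-k}(S_n^{k-1})_{ij}$ for $k\ge3$. Put
\[
Y_{n,k}=\frac{\sqrt p}{d}\sum_{i\ne j}y^{(k)}_{ij}\,\ab_{ij}.
\]
This is $\sqrt p$ times a walk sum of length $2$. Since $\tr A_n^2=\sum_{i\ne j}a_{ij}$, we have $L_{n,2}=Y_{n,2}$.

\begin{cor}\label{cor:reduce}
In every regime,
\begin{align}
\|\widetilde L_{n,k}-X_{n,k}\|_2&=O(d^{k/2}/n)&&(k\ge2),\label{eq:red1}\\
\|L_{n,k}-Y_{n,k}-nd^{-k/2}X_{n,k}\|_2&=O(d^{-1/2})&&(k\ge3).\label{eq:red2}
\end{align}
\end{cor}

\begin{proof}
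The product with $j=0$ is deterministic, and the one with $j=k$ gives the term with $X_{n,k}$. By Lemma~\ref{lem:mixed}, all other traces have standard deviation $O(d^{k-1/2}/\sqrt n)$. Multiplying by $\sqrt p\,d^{-k/2}$ gives \eqref{eq:red1}.

For \eqref{eq:red2}, the scaling factor is $n\sqrt p\,d^{-k}$. The traces with $j=1$ add up to $k\tr(B^{k-1}\Ab)$, which scales to $Y_{n,k}$. Those with $2\le j<k$ have standard deviation $O(d^{k-1}/\sqrt n)$, which scales to $O(d^{-1/2})$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dense}, \ref{thm:sparse} and~\ref{thm:bdd}}
If $d=n^{o(1)}$, and in particular if $d\to c$, the right side of \eqref{eq:red1} tends to zero. So Theorems~\ref{thm:sparse}(3) and~\ref{thm:bdd} follow from Theorems~\ref{thm:c-sparse} and~\ref{thm:c-bdd}.

In the remaining cases $d\to\infty$ and $k\in\mathcal K_m$. We include constant $p$ under the case $d\gg n^{1/m}$ by taking $m=2$, for which $\mathcal K_m$ contains every $k\ge2$.

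\smallskip
\textbf{Step 1: Comparing the two terms.}
Let $Z_{n,k}=X_{n,k}/\sqrt p$. By Lemma~\ref{lem:count}, $\|X_{n,k}\|_2=O(1)$ for even $k$, and $\|Z_{n,k}\|_2=O(1)$ for odd $k$. Accordingly, write
\begin{equation}\label{eq:bulk}
nd^{-k/2}X_{n,k}=\begin{cases}(n/d^{k/2})\,X_{n,k}&k\text{ even},\\ (n/d^{k-1})^{1/2}\,Z_{n,k}&k\text{ odd}.\end{cases}
\end{equation}
Let $k\ge2m-1$. Then $k/2\ge m$ if $k$ is even, and $k-1\ge2m-2\ge m$ if $k$ is odd. If $d\gg n^{1/m}$, the coefficient in \eqref{eq:bulk} therefore tends to zero, and \eqref{eq:red2} gives
\begin{equation}\label{eq:offcrit}
L_{n,k}=Y_{n,k}+o(1)\quad\text{in }L^2 .
\end{equation}
If $d\sim cn^{1/m}$, the coefficient tends to zero unless $k=2m$ or $(m,k)=(2,3)$, and we get
\begin{equation}\label{eq:crit}
L_{n,k}=Y_{n,k}+c^{-m}\,\one\{k=2m\}X_{n,2m}+c^{-1}\,\one\{k=3\}Z_{n,3}+o(1)\quad\text{in }L^2 .
\end{equation}
Both formulas also hold for $k=2$. Corollary~\ref{cor:gauss} applies to all variables on their right sides, so it remains to find the limiting covariances of these variables.

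\smallskip
\textbf{Step 2: The linear terms.}
For $k\ge3$, the number $y^{(k)}_{ij}/k$ is the average of $s_{il_1}s_{l_1l_2}\cdots s_{l_{k-2}j}$ over $l_1,\dots,l_{k-2}\in[n]$. Multiplying by $y^{(k)}_{ij}/k$ thus attaches a path of length $k-1$ between $i$ and $j$. By independence,
\[
\Cov(Y_{n,k},Y_{n,h})=\frac2{n^2}\sum_{i,j}y^{(k)}_{ij}y^{(h)}_{ij}s_{ij}(1-ps_{ij})=\Sigma_p(k,h;W_n).
\]
By Lemma~\ref{lem:graphon}, this tends to $\Sigma_p(k,h;W)$ if $p$ is constant and Assumption~\ref{as:1} holds. If $p\to0$, only simple graphs remain, and the limit is $\Sigma_0(k,h;W)$ under Assumption~\ref{as:box}. With \eqref{eq:offcrit}, this proves Theorems~\ref{thm:dense} and~\ref{thm:sparse}(1).

\smallskip
\textbf{Step 3: The critical terms.}
Let $d\sim cn^{1/m}$. Section~\ref{sec:pf-centered} shows that $\Var(X_{n,2m})\to\sum_{T\in\T_1^{2m,2m}}t(T,W)$. The class $\TC^{3,3}$ consists of six shapes, all triangles, so $\Var(Z_{n,3})\to6\,t(C_3,W)$ by Lemma~\ref{lem:count} and \eqref{eq:cycle}. The covariance of $Z_{n,3}$ with $X_{n,2m}$ or $Y_{n,h}$ tends to zero, because neither (T) nor (C) occurs for lengths of opposite parity.

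Finally, consider $\Cov(X_{n,2m},Y_{n,h})$. The class $\TC^{2m,2}$ is empty, so by Lemma~\ref{lem:count} only the shapes in $\T_1^{2m,2}$ contribute in the limit. Such a shape consists of a tree $T\in\mathcal R_m$, an edge $g$ of $T$, and one of the two orientations of $g$. By \eqref{eq:moments}, a pair of walks of this shape has covariance
\[
y^{(h)}_g\,\E\ab_g^{\,3}\prod_{f\ne g}\sigma_f^2=y^{(h)}_g\prod_{f}q_f+O(p^{m+1}).
\]
Sum over the labelings of the $m+1$ vertices, and multiply by the scaling factor $pd^{-m-1}$. The result is $t(T,W_n)+O(p)$ if $h=2$, and $h\,t(T\cup_gC_h,W_n)+O(p)$ if $h\ge3$. These graphs are simple, so summing over the shapes gives $\Cov(X_{n,2m},Y_{n,h})\to\Gamma_m(h)$.

Inserting these limits in \eqref{eq:crit} gives \eqref{eq:cov-crit}, which proves Theorem~\ref{thm:sparse}(2). \qed

\begin{remark}[One threshold for each power]
Let $d\to\infty$ and $k\ge3$. Put $d_k=n^{2/k}$ for even $k$ and $d_k=n^{1/(k-1)}$ for odd $k$. If $d\gg d_k$, then \eqref{eq:red2} and \eqref{eq:bulk} give $L_{n,k}-Y_{n,k}\to0$ in $L^2$. If $d\ll d_k$, then \eqref{eq:red1} gives $\widetilde L_{n,k}-X_{n,k}\to0$ for even $k$, and $\widetilde L_{n,k}/\sqrt p-Z_{n,k}\to0$ for odd $k$. So the reduction also describes the powers $3\le k\le2m-2$, which \cite{ZZ} leaves out.
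\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:graphon}}\label{app:graphon}

Replace $U$ by $W$ on one edge of $F$ at a time. The replacement on an edge $ab$ changes the density by the integral of $(U-W)(x_a,x_b)$ against a product of $e-1$ factors in $[0,C]$. This is at most $C^{e-1}\|U-W\|_1$ in absolute value.

If $F$ is simple, fix all variables other than $x_a$ and $x_b$. The product then has the form $C^{e-1}\phi(x_a)\psi(x_b)$ with $0\le\phi,\psi\le1$. Writing $\phi$ and $\psi$ as averages of the indicators of their level sets gives the bound $C^{e-1}\|U-W\|_\Box$. Since $t(F,U^\sigma)=t(F,U)$, taking the infimum over $\sigma$ proves both inequalities.

If $W$ is a $\delta_\Box$-limit of graphons with values in $[0,C]$, then $0\le\int_{I\times J}W\le C|I||J|$ for all intervals $I,J$. By Lebesgue's differentiation theorem, $0\le W\le C$ almost everywhere. \qed

\section{The two corrections in the homogeneous case}\label{app:examples}

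Take $s_{ij}=1$, so that all limiting homomorphism densities equal $1$.

\subsection{Critical densities}
Let $np\sim cn^{1/m}$ with $m\ge2$, and put $\theta=c^{-m}|\mathcal R_m|>0$. Since $|\T_1^{2m,2m}|=2m^2|\mathcal R_m|^2$, the formulas in \cite[Theorem 3.17(2), (4)]{ZZ} assign to the limit of $(L_{n,2},L_{n,2m})$ the matrix
\[
\begin{pmatrix}2&2m(2+\theta)\\ 2m(2+\theta)&2m^2(4+\theta^2)\end{pmatrix}.
\]
Its determinant is $-16m^2\theta<0$, so it is not a covariance matrix. Formula \eqref{eq:cov-crit} adds $2c^{-m}\Gamma_m(2m)=8m^2\theta$ to the last entry, which becomes $2m^2(2+\theta)^2$. The determinant is then zero.

\subsection{Bounded degree}
Let $np\to c$ and $(k,h)=(2,6)$. There are $1$, $6$ and $5$ shapes of $6$-walks on trees with one, two and three edges, respectively. The six with two edges are
\[
121213,\quad121312,\quad121313,\quad121232,\quad123212,\quad123232 .
\]
A shape in $\T^{2,6}$ is such a walk together with one of its edges and an orientation of that edge. Hence \eqref{eq:cov-bdd} equals $2c^{-2}+24c^{-1}+30$. The formula in \cite[Theorems 3.11 and 3.19]{ZZ} has the two elements of $\mathcal R_2$ in place of these six walks, and so gives $8c^{-1}$ in place of $24c^{-1}$.

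\end{document}
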